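\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf R}\newcommand{\N}{\mathbf N}\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}\newcommand{\one}{\mathbf 1}
\newcommand{\CA}{\mathcal A}\newcommand{\CG}{\mathcal G}\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}\newcommand{\CP}{\mathcal P}\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}\newcommand{\CZ}{\mathcal Z}\newcommand{\CC}{\mathcal C}
\newcommand{\s}{\mathfrak s}\newcommand{\ft}{\mathfrak t}\newcommand{\fl}{\mathfrak l}
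\newcommand{\fn}{\mathfrak n}\newcommand{\fm}{\mathfrak m}\newcommand{\fe}{\mathfrak e}
\newcommand{\Lab}{\mathfrak L}\newcommand{\Neg}{\mathfrak N}\newcommand{\fK}{\mathfrak K}
\newcommand{\MM}{\mathscr M}\newcommand{\PPi}{\boldsymbol\Pi}
\newcommand{\id}{\mathrm{id}}\newcommand{\reg}{\mathrm{reg}}
\newcommand{\adm}{\mathrm{adm}}\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}

\title{Algebraic renormalisation of regularity structures\\ from a single coproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the renormalisation theorem of Bruned, Hairer and Zambotti. For every
subcritical rule, the extraction and contraction of negative subtrees defines a group which acts
continuously on the models of the extended regularity structure, and exactly one element of this
group centres a given stationary model.

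The proof rests on one observation: a linear map that intertwines the recentring coproduct is
determined by its constant term, and this term can be prescribed. The group law and the
cointeraction property then follow from the coassociativity of that one coproduct. No combinatorial
identity for subforests, completion of rules or twisted antipode is needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Butcher \cite{But72} showed that the composition of Runge--Kutta methods is governed by a group law
on functions of rooted trees. The corresponding coproduct, which Connes and Kreimer \cite{CK98} met
again in quantum field theory, cuts a tree into a trunk and a collection of branches. Trees carry a
second coproduct, which extracts a subforest and contracts its components to points. It describes the
substitution of one B-series into another \cite{CHV10}. The two coproducts are in
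\emph{cointeraction} \cite{CEFM11}: the characters of the second act by automorphisms of the first.

Both operations appear in Hairer's theory of regularity structures \cite{Hai14}. Trees now carry
polynomials on their nodes and derivatives on their edges, and every cut comes with a Taylor
expansion. The first coproduct describes the \emph{recentring} of a model at a point. Bruned, Hairer
and Zambotti \cite{BHZ19} discovered that the second describes its \emph{renormalisation}, provided
that each contracted node remembers the degree of the subtree it replaces. They obtained a group
$\CG_-^\ex$ of linear maps $M_g$ which acts on models by
\begin{equation}\label{e:intro}
\Pi^g_z=\Pi_zM_g\;,\qquad \gamma^g_{z\bar z}=\gamma_{z\bar z}M_g^+\;,
\end{equation}
and which contains a unique element, the BPHZ character, centring a given stationary model
\cite[Thms~6.16 and~6.18]{BHZ19}. Together with \cite{Hai14,CH16,BCCH21}, this yields a solution
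theory for a large class of subcritical stochastic PDEs.

The proof in \cite{BHZ19} starts from explicit formulae for both coproducts on coloured forests.
Coassociativity and cointeraction are checked by changes of summation variables and the
Chu--Vandermonde identity. The resulting bialgebras are then reduced by several quotients, restricted
to a complete rule, and equipped with two twisted antipodes.

Parts of this argument have since been simplified. Bruned \cite{Bru18} factorised $M_g$ into a
renormalisation at the root, now called a preparation map, followed by a multiplicative map which
renormalises the branches. He used this to build renormalised models by induction, without extended
decorations. The group itself is taken there from \cite{BHZ19}, and some of its coassociativity
properties are rederived from a further recursive coproduct. Bailleul and Bruned \cite{BB21,BB26}
developed this approach. They observed that root renormalisation commutes with recentring because
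the dual product is associative, and that the adjoints of the resulting maps are pre-Lie morphisms,
as in \cite{BCFP19,BCCH21}. Bruned and Manchon \cite{BM23} derived both coproducts and their
cointeraction by deforming pre-Lie products. A streamlined account based on the explicit formulae is
given by Bailleul and Hoshino \cite{BH20}.

The aim of this article is to show that nothing needs to be computed about the second coproduct.

\subsection{The scheme of the proof}

Write $\Delta\tau=\sum\tau'\otimes\tau''$ for the recentring coproduct. Given a linear map $M$ on
trees, let $M^+$ be the multiplicative map which applies $M$ to each branch at the root. Consider the
equation
\begin{equation}\label{e:intro2}
\Delta M=(M\otimes M^+)\Delta\;.
\end{equation}
Applying the counit $\eta$ to the first factor gives
\begin{equation}\label{e:intro3}
M\tau=\sum\chi(\tau')\,M^+\tau''\;,\qquad \chi=\eta M\;.
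\end{equation}
This is a recursion, so a solution of \eqref{e:intro2} is determined by its constant term $\chi$.
Conversely, if $\chi$ is given, the map defined by \eqref{e:intro3} solves \eqref{e:intro2} because
$\Delta$ is coassociative. Unfolding the recursion gives the extraction and contraction formula.
Thus \emph{existence} for \eqref{e:intro2} is the cointeraction property. Since solutions of
\eqref{e:intro2} can be composed, \emph{uniqueness} gives the group law.

The recursion \eqref{e:intro3} is Bruned's factorisation, and the existence half extends the
observation of \cite{BB21} recalled above. For trees without decorations, Kreimer and Panzer
\cite[Sec.~6]{KP12}, see also \cite{Pan12}, used the universal property of \cite{CK98} to parametrise
a group of automorphisms by linear functionals, which is the same idea. Our contribution is to make
\eqref{e:intro2} the definition of the renormalisation maps on decorated trees, with the extended
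decorations serving as the ring of scalars for $\eta$, and to deduce the whole theorem from it. Even
the stability of the trees generated by a rule becomes a consequence of \eqref{e:intro2}.

\subsection{Overview of results}

Section~\ref{sec:trees} introduces $\Delta$ and checks that it is coassociative.
Section~\ref{sec:group} solves \eqref{e:intro2} and constructs the renormalisation group, without
reference to any equation. Section~\ref{sec:rules} attaches a regularity structure to every normal
subcritical rule, complete or not, and recovers the two Hopf algebras in cointeraction of
\cite[Thm~5.37]{BHZ19}. The main results are in Section~\ref{sec:models}. Theorem~\ref{thm:main}
gives the action \eqref{e:intro}, and Theorem~\ref{thm:BPHZ} gives the BPHZ character. The proofs use
no result of \cite{BHZ19} or of the other works cited. Appendix~\ref{sec:dict} matches our
definitions with those of \cite{BHZ19}.

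Two points in the printed statements of \cite{BHZ19} need adjusting, see Remark~\ref{rem:adjust}.
First, while \eqref{e:intro} and continuity hold for every $g$, two of the identities defining
admissibility are preserved only by a subgroup. We determine this subgroup and show that it contains
the BPHZ character. Second, the model has to be normalised on a contracted node. We do not revisit
the separate results of \cite{BHZ19} on the canonical lift and on the reduced structure.

\section{Decorated trees and recentring}\label{sec:trees}

\subsection{Trees and degrees}

Fix $d\ge1$, a scaling $\s\in[1,\infty)^d$ and a finite set of types $\Lab=\Lab_+\sqcup\Lab_-$. Each
type $\ft$ has a degree $|\ft|_\s$, which is positive for the \emph{kernels} $\ft\in\Lab_+$ and
negative for the \emph{noises} $\ft\in\Lab_-$. We set $|k|_\s=\sum_i\s_ik_i$ for $k\in\Z^d$, and
extend $|\cdot|_\s$ additively to the group $W=\Z^d\oplus\Z^{\Lab}$ of \emph{weights}. The extended
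decorations will be called \emph{labels}. They form the commutative monoid
\[
O=\{\one\}\sqcup\{\CR_\alpha:\alpha\in W\}\;,\qquad \CR_\alpha\CR_\beta=\CR_{\alpha+\beta}\;,
\]
with unit $\one$. A node with label $\one$ is called unlabelled.

\begin{definition}
A \emph{tree} is a finite non-planar rooted tree in which each edge $e$ has a type $\ft(e)\in\Lab$
and a decoration $\fe(e)\in\N^d$, and each node $x$ has a decoration $\fn(x)\in\N^d$ and a label.
We write $\CH$ for the real vector space with the trees as a basis.
\end{definition}

The product of two trees joins their roots, adding the root decorations and multiplying the root
labels. We write $aX^n$ for the single node with label $a$ and decoration $n$, and
$\CI^\ft_k\tau$ for the tree obtained by attaching $\tau$ to a new root $\one$ by an edge of type
$\ft$ and decoration $k$. Every tree factorises uniquely as
\[
\tau=a\,X^n\prod_j\CI^{\ft_j}_{k_j}\tau_j\;.
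\]
Let $\CA\subset\CH$ be the span of $O$ and let $\CP\subset\CH$ be the span of the trees with
unlabelled root. Then $\CP$ is the free commutative algebra on the $X_i$ and the $\CI_k^\ft\tau$.
We often omit the type from $\CI_k^\ft$.

The \emph{weight} $w(\tau)\in W$ is additive under products and satisfies
\[
w(\CR_\alpha)=\alpha\;,\qquad w(X^n)=n\;,\qquad w(\CI_k^\ft\tau)=w(\tau)+\ft-k\;.
\]
We set $|\tau|_+=|w(\tau)|_\s$. The degree $|\tau|_-$ is the value of $|\cdot|_+$ on $\tau$ with its
labels erased. Finally, we write $\sigma\prec\tau$ if $\sigma$ has fewer edges than $\tau$, or the same
number of edges and a smaller value of $\sum_{x,i}\fn(x)_i$. This order is well-founded.

\subsection{The coproduct}

\begin{definition}
The map $\Delta$ is linear and multiplicative on $\CH$, and is given recursively by
$\Delta a=a\otimes\one$ for $a\in O$, by $\Delta X_i=X_i\otimes\one+\one\otimes X_i$, and by
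\begin{equation}\label{e:Delta}
\Delta\CI_k^\ft\tau=(\CI_k^\ft\otimes\id)\Delta\tau
+\sum_{\ell\in\N^d}\frac{X^\ell}{\ell!}\otimes\CI^\ft_{k+\ell}\tau\;.
\end{equation}
The \emph{counit} $\eta\colon\CH\to\CA$ is the algebra morphism which fixes $O$ and annihilates the
$X_i$ and the $\CI_k^\ft\tau$.
\end{definition}

The first term in \eqref{e:Delta} keeps an edge and the second one cuts it. Expanding all products
therefore gives
\begin{equation}\label{e:cuts}
\Delta\tau=\sum_{A,\fm,\eps}\frac1{\eps!}\binom{\fn}{\fm}\,A^{\fm+\pi\eps}\otimes
X^{\Sigma_A(\fn-\fm)}\prod_{e\in\partial A}\CI^{\ft(e)}_{\fe(e)+\eps(e)}\tau_e\;.
\end{equation}
Here $A$ runs over the subtrees containing the root, $\partial A$ is the set of edges leaving $A$,
and $\tau_e$ is the \emph{branch} of $\tau$ above $e$. The sum is over $\fm\le\fn$ defined on the
nodes of $A$ and over $\eps\colon\partial A\to\N^d$, with factorials and binomials taken as products.
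We write $\pi\eps(x)$ for the sum of $\eps$ over the edges leaving $x$, $\Sigma_A$ for the sum over
the nodes of $A$, and $A^{\fm}$ for $A$ with node decoration $\fm$ and all other data inherited.

We abbreviate \eqref{e:cuts} as $\Delta\tau=\sum\tau'\otimes\tau''$ and call the $\tau'$ the
\emph{trunks} of $\tau$. One always has $\tau''\in\CP$, and $\tau'\in\CP$ if $\tau\in\CP$. The
weights and the numbers of edges of $\tau'$ and $\tau''$ add up to those of $\tau$. Apart from
$\tau\otimes\one$, every term has $\tau'\prec\tau$ and $\tau''\ne\one$.

\begin{remark}\label{rem:series}
The sum \eqref{e:cuts} is infinite, but only finitely many of its terms have $|\tau'|_+$ or
$|\tau'|_-$ below a given bound. We read an identity between such series separately for each choice
of the weights of the tensor factors. It is then an identity between finite sums, and maps which
preserve or shift the weight can be applied to any factor. Products are defined in the same sense.
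Indeed, in our series the total weight is fixed, the weight of the first factor lies in finitely many
translates of $\N^d$, and that of the last factor lies in finitely many translates of $-\N^d$.
\end{remark}

\begin{lemma}\label{lem:coass}
One has $(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$ and
$\sum\eta(\tau')\tau''=\sum\tau'\eta(\tau'')=\tau$.
\end{lemma}

\begin{proof}
All these maps are multiplicative and the identities hold on $O$ and on the $X_i$. By induction on
the number of edges, it suffices to pass from $\tau$ to $\CI_k\tau$. For the counit this is immediate
from \eqref{e:Delta}. Since $\Delta X^n/n!=\sum_{\ell+m=n}X^\ell/\ell!\otimes X^m/m!$, applying either
$\Delta\otimes\id$ or $\id\otimes\Delta$ to \eqref{e:Delta} gives
\[
(\CI_k\otimes\id\otimes\id)\Delta^{(2)}\tau
+\sum_\ell\frac{X^\ell}{\ell!}\otimes(\CI_{k+\ell}\otimes\id)\Delta\tau
+\sum_{\ell,m}\frac{X^\ell}{\ell!}\otimes\frac{X^m}{m!}\otimes\CI_{k+\ell+m}\tau\;,
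\]
where $\Delta^{(2)}\tau$ is the common value of the two sides on $\tau$.
\end{proof}

\section{Compatible maps and the renormalisation group}\label{sec:group}

\subsection{Compatible maps}

\begin{definition}
Let $M\colon\CH\to\CH$ be linear and preserve the weight. We denote by $M^+$ the algebra endomorphism
of $\CP$ given by
\[
M^+X_i=X_i\;,\qquad M^+\CI^\ft_k\tau=\CI_k^\ft M\tau\;.
\]
We say that $M$ is \emph{compatible} if $\Delta M=(M\otimes M^+)\Delta$.
\end{definition}

Since $(MN)^+=M^+N^+$, a composition of compatible maps is compatible. The following result is the
core of the article.

\begin{theorem}\label{thm:key}
Let $\chi\colon\CH\to\CA$ be linear, preserve the weight, and vanish on the trees with $|\tau|_->0$.
Then there is exactly one compatible map $M$ with $\eta M=\chi$. It is given by
\begin{equation}\label{e:rec}
M\tau=\sum\chi(\tau')\,M^+\tau''\;,
\end{equation}
and it satisfies $\Delta M^+=(M^+\otimes M^+)\Delta$ on $\CP$.
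\end{theorem}

\begin{proof}
The sum in \eqref{e:rec} is finite by Remark~\ref{rem:series}. Its right hand side involves $M$ only
on branches of $\tau$, which have fewer edges. Hence \eqref{e:rec} defines exactly one linear map,
and this map preserves the weight.

If $M$ is compatible and $\eta M=\chi$, apply $\eta$ to the first factor of
$\Delta M\tau=\sum M\tau'\otimes M^+\tau''$ and multiply the two factors. By Lemma~\ref{lem:coass}
this gives \eqref{e:rec}, which proves uniqueness.

Now let $M$ be defined by \eqref{e:rec}. Since $\eta M^+=\eta$ on $\CP$, we have
$\eta M\tau=\sum\chi(\tau')\eta(\tau'')=\chi(\tau)$. Assume that $\Delta M=(M\otimes M^+)\Delta$ on
trees with fewer than $n$ edges. For such a tree $\sigma$,
\[
\Delta M^+\CI_k\sigma=(\CI_k\otimes\id)\Delta M\sigma
+\sum_\ell\frac{X^\ell}{\ell!}\otimes\CI_{k+\ell}M\sigma=(M^+\otimes M^+)\Delta\CI_k\sigma\;.
\]
By multiplicativity, $\Delta M^+=(M^+\otimes M^+)\Delta$ holds on all trees in $\CP$ with at most $n$
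edges. Let $\tau$ have $n$ edges, and write $\sum\tau'\otimes\tau''\otimes\tau'''$ for its iterated
coproduct, which is unambiguous by Lemma~\ref{lem:coass}. As $\Delta a=a\otimes\one$ on $\CA$,
\[
\Delta M\tau=\sum\bigl(\chi(\tau')\otimes\one\bigr)\,\Delta M^+\tau''
=\sum\chi(\tau')M^+\tau''\otimes M^+\tau'''=(M\otimes M^+)\Delta\tau\;.
\]
This completes the induction.
\end{proof}

\subsection{Extraction and contraction}

Let $\Neg_1$ be the set of trees with $|\tau|_-<0$ which are not of the form $\CI_k^\ft\sigma$ with
$\ft\in\Lab_+$. Let $\Neg_0\subset\Neg_1$ consist of those for which $\fn$ vanishes at the root. Both
sets occur in \cite{BHZ19}, see Appendix~\ref{sec:dict}. From now on, $\Neg$ denotes either one of
them.

\begin{definition}
Let $\CG$ be the set of linear functionals $g$ on $\CH$ which equal $1$ on $O$, are arbitrary on
$\Neg$, and vanish on all other trees. For $g\in\CG$, set $\hat g(\one)=\one$ and
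$\hat g(\tau)=g(\tau)\CR_{w(\tau)}$ for every tree $\tau\ne\one$. We denote by $M_g$ the compatible
map with $\eta M_g=\hat g$.
\end{definition}

Let us unfold \eqref{e:rec}. Deleting a set $C$ of edges splits $\tau$ into subtrees $A$. Given
$\fm\le\fn$ on the nodes of $\tau$ and $\eps\colon C\to\N^d$, write $A_*=A^{\fm+\pi\eps}$. Let
$\tau/(C,\fm,\eps)$ be the tree obtained by contracting each $A$ to a node. This node has decoration
$\Sigma_A(\fn-\fm)$, and label $\CR_{w(A_*)}$ unless $A_*=\one$, in which case it is unlabelled. The
remaining edges $C$ keep their types and have decoration $\fe+\eps$. Then
\begin{equation}\label{e:forest}
M_g\tau=\sum_{C,\fm,\eps}\frac1{\eps!}\binom{\fn}{\fm}\Bigl(\prod_Ag(A_*)\Bigr)\;\tau/(C,\fm,\eps)\;.
\end{equation}
Indeed, inserting \eqref{e:cuts} into \eqref{e:rec} selects the component $A$ of the root and applies
$M_g$ to the branches above $\partial A$, so that \eqref{e:forest} follows by induction. A component
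without edges contributes only if $\fm+\pi\eps$ vanishes on it, and it is then left unchanged.

\begin{example}
Let $\Psi=\CI_0^\ft\CI_0^\fl\one$, with $\ft$ a kernel and $\fl$ a noise such that $|\Psi|_-<0$. Let
$g(\Psi^2)=-c$, let $g$ vanish elsewhere on $\Neg$, and set $\alpha=w(\Psi^2)$. Then \eqref{e:rec} gives
\[
M_g\Psi^3=\Psi^3-3c\,\CR_\alpha\Psi\;,\qquad
M_g\bigl(\Psi^2\,\CI^\ft_0\Psi^3\bigr)=(\Psi^2-c\,\CR_\alpha)\,\CI^\ft_0\bigl(M_g\Psi^3\bigr)\;.
\]
\end{example}

\begin{lemma}\label{lem:M}
Let $g\in\CG$ and let $\tau$ be a tree.
\begin{enumerate}
\item[(a)] $M_g$ fixes the trees without edges, and $M_g\tau-\tau$ is a combination of trees $\sigma$
which have a labelled node and satisfy $|\sigma|_->|\tau|_-$.
\item[(b)] If $\tau\in\Neg$, then $M_g\tau-g(\tau)\CR_{w(\tau)}$ is a polynomial in the values
$g(\sigma)$ with $\sigma\prec\tau$.
\item[(c)] $M_g\CI_k^\ft=\CI_k^\ft M_g$ for $\ft\in\Lab_+$.
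\item[(d)] $M_g(X_i\tau)=X_iM_g\tau+\sum\hat g(X_i\tau')M_g^+\tau''$. In particular, if $g$ vanishes
on all trees $X_i\sigma\prec X_i\tau$, then
\begin{equation}\label{e:X}
M_g(X_i\tau)=X_iM_g\tau+g(X_i\tau)\,\CR_{w(X_i\tau)}\;.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{e:forest}, the term in which all edges are deleted is $\tau$. Every other non-zero term
contracts at least one $A_*\in\Neg$, and $|\tau/(C,\fm,\eps)|_-=|\tau|_--\sum_A|A_*|_-$. This gives
(a). The term $C=\emptyset$, $\fm=\fn$ is $g(\tau)\CR_{w(\tau)}$, and all other terms have
$A_*\prec\tau$ for every $A$. This gives (b). For $\ft\in\Lab_+$, the map $\hat g$ annihilates all
trunks in \eqref{e:Delta} except $\one$, so that $M_g\CI_k^\ft\tau=M_g^+\CI_k^\ft\tau=\CI_k^\ft M_g\tau$.
Finally, (d) is \eqref{e:rec} combined with
$\Delta(X_i\tau)=\sum(\tau'\otimes X_i\tau''+X_i\tau'\otimes\tau'')$.
\end{proof}

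\subsection{The group law}

The next lemma will provide both the inverses in $\CG$ and the BPHZ character.

\begin{lemma}\label{lem:solve}
Let $\phi$ be a linear functional on $\CH$ with $\phi(\CR_\alpha)=1$ for all $\alpha$. Then there is
exactly one $g\in\CG$ such that $\phi M_g$ vanishes on $\Neg$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:M}(b), the equation $\phi(M_g\tau)=0$ expresses $g(\tau)$ as a polynomial in the
values $g(\sigma)$ with $\sigma\prec\tau$.
\end{proof}

\begin{theorem}\label{thm:group}
The set $\CG$ is a group for the product $g\circ h=hM_g$, and $M_{g\circ h}=M_hM_g$.
\end{theorem}

\begin{proof}
We first check that $hM_g\in\CG$. It equals $1$ on $O$ by Lemma~\ref{lem:M}(a). It vanishes on the
other trees with $|\tau|_-\ge0$ by (a), on the trees $\CI_k^\ft\sigma$ with $\ft\in\Lab_+$ by (c),
and, if $\Neg=\Neg_0$, on the trees $X_i\sigma$ by (d).

For $\tau\neq\one$, all trees in $M_g\tau$ have weight $w(\tau)$ and differ from $\one$. Hence
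\[
\eta M_hM_g=\hat hM_g=\widehat{hM_g}\;.
\]
Since $M_hM_g$ is compatible, the uniqueness in Theorem~\ref{thm:key} gives $M_hM_g=M_{g\circ h}$.
The map $g\mapsto M_g$ is injective, so $\circ$ is associative. The element $e$ which vanishes on
$\Neg$ has $\hat e=\eta$, so $M_e=\id$ and $e$ is a unit. Lemma~\ref{lem:solve} with $\phi=h$ gives
every $h$ a left inverse, and a monoid with left inverses is a group.
\end{proof}

\section{Regularity structures generated by rules}\label{sec:rules}

\subsection{Trees generated by a rule}

The \emph{node type} of a node is the multiset of the pairs $(\ft(e),\fe(e))$, for $e$ running over
the edges which leave it.

\begin{definition}
A \emph{rule} assigns to each $\ft\in\Lab$ a non-empty set $R(\ft)$ of node types. It is
\emph{normal} if each $R(\ft)$ is closed under taking sub-multisets. It is \emph{subcritical} if there
exist $\reg\colon\Lab\to\R$ and $\kappa>0$ such that
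\begin{equation}\label{e:subcrit}
\reg(\ft)+\kappa\le|\ft|_\s+\sum_{(\bar\ft,k)\in N}\bigl(\reg(\bar\ft)-|k|_\s\bigr)
\qquad\text{for all $\ft\in\Lab$ and $N\in R(\ft)$.}
\end{equation}
A tree \emph{conforms} to $R$ if it has no labelled node, the node type of its root lies in some
$R(\ft)$, and the node type at the top of each edge $e$ lies in $R(\ft(e))$.
\end{definition}

We fix a normal subcritical rule $R$. Let $u\in\CG$ be equal to $1$ on $\Neg$. We say that a tree
\emph{occurs} in a linear combination if its coefficient is non-zero.

\begin{definition}\label{def:B}
Let $B$ be the set of trees which occur in $M_u\sigma$ for some conforming tree $\sigma$. We write
$\CT^\ex$ for its span, graded by $|\cdot|_+$.
\end{definition}

\begin{proposition}\label{prop:B}
The set $B$ has the following properties.
\begin{enumerate}
\item[(a)] For every $\beta\in\R$, only finitely many $\tau\in B$ have $|\tau|_+\le\beta$. The set
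$B\cap\Neg$ is finite.
\item[(b)] Every $M_g$ maps $\CT^\ex$ into itself.
\item[(c)] If $\tau\in B$, then its trunks, its branches and the trees $X_i\tau$ belong to $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\sigma$ conform to $R$, have $p$ nodes, and have its root type in $R(\ft)$. Summing
\eqref{e:subcrit} over the nodes, the terms $\reg(\ft(e))$ cancel, and we find
\[
\reg(\ft)-|\ft|_\s+\kappa p\le\sum_e\bigl(|\ft(e)|_\s-|\fe(e)|_\s\bigr)=|\sigma|_+-\sum_x|\fn(x)|_\s\;.
\]
An upper bound on $|\sigma|_+$ therefore bounds $p$ and $\fn$, and then $\fe$. This leaves finitely
many $\sigma$, and each $M_u\sigma$ is a finite sum of trees of degree $|\sigma|_+$. The labels
created in $M_u\sigma$ have negative degree, so $|\cdot|_+\le|\cdot|_-$ on $B$ and $B\cap\Neg$ is finite.

(b) The coefficients of $\Delta$ and $M_u$ are non-negative, so no cancellations take place when
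these maps are composed. By \eqref{e:forest}, a tree occurring in $M_g\tau$ also occurs in $M_u\tau$.
If $\tau$ occurs in $M_u\sigma$, such a tree thus occurs in $M_uM_u\sigma=M_{u\circ u}\sigma$, and
hence in $M_u\sigma$.

(c) Let $\tau$ occur in $M_u\sigma$ with $\sigma$ conforming. Each term of $\Delta\tau$ occurs in
$\Delta M_u\sigma=\sum M_u\sigma'\otimes M_u^+\sigma''$, and the trunks $\sigma'$ conform since $R$ is
normal. So the trunks of $\tau$ are in $B$. By \eqref{e:forest}, a branch $\tau_e$ occurs in
$M_u\sigma_e$, and $\sigma_e$ conforms. By Lemma~\ref{lem:M}(d), $X_i\tau$ occurs in $M_u(X_i\sigma)$.
\end{proof}

Each $A_*$ in \eqref{e:forest} is a trunk of $\tau$ or of one of its branches. By (c), the restriction
of $M_g$ to $\CT^\ex$ therefore depends only on the values of $g$ on $B\cap\Neg$. The restrictions to
$\CT^\ex$ of the elements of $\CG$ thus form a finite-dimensional quotient group of $\CG$. This is the
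\emph{renormalisation group} $\CG_-^\ex$. For the same reason, Lemma~\ref{lem:solve} holds with $\CH$,
$\CG$ and $\Neg$ replaced by $\CT^\ex$, $\CG_-^\ex$ and $B\cap\Neg$.

\subsection{The structure group}

Let $\CP_B\subset\CP$ be the algebra generated by the $X_i$ and the $\CI_k^\ft\tau$ with $\tau\in B$.
By Proposition~\ref{prop:B}, it is stable under $\Delta$ and $M_g^+$, and it contains the right factors
of $\Delta\tau$ for $\tau\in B$.

\begin{definition}
Let $\CG_+^\ex$ be the set of characters of $\CP_B$ which vanish on the generators of degree
$|\cdot|_+\le0$. For $f,\bar f\in\CG_+^\ex$, we set $\Gamma_f=(\id\otimes f)\Delta$ on $\CT^\ex$ and
$f\star\bar f=(f\otimes\bar f)\Delta$ on $\CP_B$.
\end{definition}

Such an $f$ vanishes on every tree $\tau''\neq\one$ with $|\tau''|_+\le0$. Hence these sums are finite,
and $\Gamma_f\tau-\tau$ is a combination of trees of degree strictly less than $|\tau|_+$. In
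particular $\Gamma_f$ is invertible, by Proposition~\ref{prop:B}(a).

\begin{proposition}\label{prop:G+}
The set $\CG_+^\ex$ is a group for $\star$, and $\Gamma_{f\star\bar f}=\Gamma_f\Gamma_{\bar f}$. For
$g\in\CG_-^\ex$, the map $f\mapsto fM_g^+$ is an automorphism of this group, and
\begin{equation}\label{e:conj}
\Gamma_fM_g=M_g\Gamma_{fM_g^+}\;.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:Delta}, the character $f\star\bar f$ satisfies
\[
(f\star\bar f)(\CI_k\tau)=f(\CI_k\Gamma_{\bar f}\tau)+\sum_\ell\frac{f(X^\ell)}{\ell!}\bar f(\CI_{k+\ell}\tau)\;.
\]
This vanishes if $|\CI_k\tau|_+\le0$, so $f\star\bar f\in\CG_+^\ex$. The same formula shows that a left
inverse of $\bar f$ in $\CG_+^\ex$ is given by $f(X_i)=-\bar f(X_i)$ and
$f(\CI_k\tau)=-\sum_\ell f(X^\ell)\bar f(\CI_{k+\ell}\Gamma_{\bar f}^{-1}\tau)/\ell!$. Associativity,
the unit $\eta$ and the formula for $\Gamma_{f\star\bar f}$ come from Lemma~\ref{lem:coass}.

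Since $M_g$ preserves $|\cdot|_+$, one has $fM_g^+\in\CG_+^\ex$. The identity
$\Delta M_g^+=(M_g^+\otimes M_g^+)\Delta$ shows that $f\mapsto fM_g^+$ is a homomorphism, and its
inverse is given by $g^{-1}$. Applying $\id\otimes f$ to $\Delta M_g=(M_g\otimes M_g^+)\Delta$
gives \eqref{e:conj}.
\end{proof}

The graded space $\CT^\ex$ and the operators $\Gamma_f$ thus form a regularity structure in the sense
of \cite[Def.~2.1]{Hai14}: the degrees are locally finite and bounded from below, and the group acts
by the identity plus terms of lower degree.

The next statement translates our results into the language of Hopf algebras. It is not needed in
Section~\ref{sec:models}. Let $\CT_-^\ex$ be the polynomial algebra on $B\cap\Neg$, and let
$\CT_+^\ex$ be the quotient of $\CP_B$ by its generators of degree at most $0$. Write $\Delta^+$ for
the maps induced by $\Delta$. Since \eqref{e:forest} is polynomial in $g$, there are unique maps
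$\Delta^-$, with first factor in $\CT_-^\ex$, such that $(g\otimes\id)\Delta^-$ equals $M_g$ on
$\CT^\ex$ and $M_g^+$ on $\CT_+^\ex$.

\begin{corollary}\label{cor:Hopf}
The algebras $\CT_\pm^\ex$ are Hopf algebras with character groups $\CG_\pm^\ex$, and $\Delta^\pm$ are
coactions. On $\CT^\ex$ and on $\CT_+^\ex$ one has the cointeraction property
\[
(\id\otimes\Delta^+)\Delta^-=\mathcal M^{(13)(2)(4)}(\Delta^-\otimes\Delta^-)\Delta^+\;,
\]
where $\mathcal M^{(13)(2)(4)}$ multiplies the first and third factors.
\end{corollary}

\begin{proof}
Products and inverses in $\CG_\pm^\ex$ are polynomial in the values on the generators, which defines
the coproducts and antipodes. Characters separate the points of a real polynomial algebra, so each
identity may be tested against them. It then reduces to Theorem~\ref{thm:key},
Theorem~\ref{thm:group} or Proposition~\ref{prop:G+}.
\end{proof}

\section{Renormalisation of models}\label{sec:models}

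\subsection{Models}

Fix a norm on each homogeneous component of $\CT^\ex$, and write $\|\tau\|_\beta$ for the norm of the
component of $\tau$ of degree $\beta$. Set $\|x\|_\s=\sum_i|x_i|^{1/\s_i}$. A \emph{model}
\cite[Def.~2.17]{Hai14} consists of linear maps $\Pi_x\colon\CT^\ex\to\mathcal D'(\R^d)$ and operators
$\Gamma_{xy}$ of the form $\Gamma_f$, with $\Pi_x\Gamma_{xy}=\Pi_y$ and
$\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$, such that
\begin{equation}\label{e:norms}
\|\Pi\|_{\beta;\fK}=\sup\frac{|\langle\Pi_x\tau,\varphi_x^\lambda\rangle|}{\|\tau\|_\beta\,\lambda^\beta}\;,
\qquad
\|\Gamma\|_{\beta;\fK}=\sup\frac{\|\Gamma_{xy}\tau\|_{\beta'}}{\|\tau\|_\beta\,\|x-y\|_\s^{\beta-\beta'}}
\end{equation}
are finite for every degree $\beta$ and compact set $\fK$. The suprema run over $\tau\neq0$ of degree
$\beta$, over $x\ne y$ in $\fK$, $\beta'<\beta$ and $\lambda\in(0,1]$, and over the usual bounded
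family of test functions $\varphi$, centred at $x$ and rescaled by $\lambda$. The pseudo-metrics
$\|\Pi-\bar\Pi\|_{\beta;\fK}+\|\Gamma-\bar\Gamma\|_{\beta;\fK}$ define the topology on models. A model
is \emph{smooth} if each $\Pi_x\tau$ is a smooth function and
$|\Pi_x\tau(y)|\le C_{\beta,\fK}\|\tau\|_\beta\|x-y\|_\s^\beta$ on the same range of $\tau$, $x$, $y$.

For $\ft\in\Lab_+$, fix an integrable kernel $K_\ft$ with compact support. This covers the kernels of
\cite[Ass.~5.1]{Hai14}. We set $K_\fl=0$ for $\fl\in\Lab_-$, and $D^kK*v=K*D^kv$.

\begin{definition}
Let $\PPi\colon\CT^\ex\to\CC^\infty(\R^d)$ be linear. For $z\in\R^d$, define $f_z\in\CG_+^\ex$ by
$f_z(X_i)=-z_i$ and
\begin{equation}\label{e:fz}
f_z(\CI_k^\ft\tau)=-\sum_{|\ell|_\s<|\CI_k^\ft\tau|_+}\frac{(-z)^\ell}{\ell!}
\bigl(D^{k+\ell}K_\ft*\PPi\Gamma_{f_z}\tau\bigr)(z)\;.
\end{equation}
We write $\CZ(\PPi)=(\Pi,\Gamma)$, where $\Pi_z=\PPi\Gamma_{f_z}$,
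$\gamma_{z\bar z}=f_z^{-1}\star f_{\bar z}$ and $\Gamma_{z\bar z}=\Gamma_{\gamma_{z\bar z}}$.
\end{definition}

The right hand side of \eqref{e:fz} involves $f_z$ only on trees with fewer edges than $\CI_k^\ft\tau$,
so $f_z$ exists and is unique. For $\fl\in\Lab_-$, write $\Xi^\fl_{k,\ell}=\CI_k^\fl X^\ell$ and
$\Xi^\fl=\Xi^\fl_{0,0}$. As in \cite{BHZ19}, we take it that $\Xi^\fl\in B$.

\begin{definition}\label{def:adm}
The map $\PPi$ is \emph{admissible} if the following identities hold whenever the tree on the left
belongs to $B$:
\begin{enumerate}
\item[(A1)] $\PPi X^k=x^k$, and $\PPi\CI_k^\ft\tau=D^kK_\ft*\PPi\tau$ for $\ft\in\Lab_+$;
\item[(A2)] $\PPi(X_i\tau)=x_i\,\PPi\tau$;
\item[(A3)] $\PPi\Xi^\fl_{k,\ell}=D^k(x^\ell\xi_\fl)$, where $\xi_\fl=\PPi\Xi^\fl$;
\item[(A4)] $\PPi\CR_\alpha=1$.
\end{enumerate}
We denote by $\MM^\ex_\infty$ the set of smooth models of the form $\CZ(\PPi)$ with $\PPi$ admissible,
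and by $\MM_0^\ex$ its closure in the space of all models.
\end{definition}

\subsection{Renormalised models}

Let $\CG_-^\adm$ be the set of those $g\in\CG_-^\ex$ for which, on $B$,
\begin{equation}\label{e:gadm}
g(X_i\tau)=0\;,\qquad g(\Xi^\fl_{k,\ell})=k!\,\delta_{k\ell}\,g(\Xi^\fl)\;.
\end{equation}
This is a subgroup. Indeed, the first condition defines a subgroup by Theorem~\ref{thm:group} applied
to $\Neg_0$. Moreover, \eqref{e:forest} gives
\begin{equation}\label{e:noise}
M_g\Xi^\fl_{k,\ell}=\Xi^\fl_{k,\ell}+\sum_{j\le\ell}\binom\ell j\,g(\Xi^\fl_{k,j})\,
\CR_{w(\Xi^\fl_{k,j})}X^{\ell-j}\;,
\end{equation}
so that $(g\circ h)(\Xi^\fl_{k,\ell})=g(\Xi^\fl_{k,\ell})+h(\Xi^\fl_{k,\ell})$.

\begin{theorem}\label{thm:main}
Let $g\in\CG_-^\ex$.
\begin{enumerate}
\item For every linear map $\PPi$ with $\CZ(\PPi)=(\Pi,\Gamma)$, the pair
$\CZ(\PPi M_g)=(\Pi^g,\Gamma^g)$ is given by
\[
\Pi^g_z=\Pi_zM_g\;,\qquad\gamma^g_{z\bar z}=\gamma_{z\bar z}M_g^+\;,\qquad
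\Gamma^g_{z\bar z}=M_g^{-1}\Gamma_{z\bar z}M_g\;.
\]
\item The first and last of these formulae define an action of $\CG_-^\ex$ on the space of all models.
It preserves smooth models, and $g$ acts by a map which is Lipschitz for each pseudo-metric.
\item Each of (A1) and (A4) passes from $\PPi$ to $\PPi M_g$. If $\PPi$ is admissible, then $\PPi M_g$
is admissible if and only if $g\in\CG_-^\adm$. In particular, $\CG_-^\adm$ acts by homeomorphisms on
$\MM_\infty^\ex$ and on $\MM_0^\ex$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Set $f=f_zM_g^+$. By \eqref{e:conj},
\[
(\PPi M_g)\Gamma_f=\PPi\Gamma_{f_z}M_g=\Pi_zM_g\;.
\]
All trees in $M_g\tau$ have degree $|\tau|_+$, so \eqref{e:fz} yields
\[
f(\CI_k^\ft\tau)=f_z(\CI_k^\ft M_g\tau)=-\sum_{|\ell|_\s<|\CI_k^\ft\tau|_+}\frac{(-z)^\ell}{\ell!}
\bigl(D^{k+\ell}K_\ft*(\PPi M_g)\Gamma_f\tau\bigr)(z)\;.
\]
Since also $f(X_i)=-z_i$, the character $f$ solves the recursion \eqref{e:fz} for $\PPi M_g$. Thus
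$f_z^g=f_zM_g^+$ and $\Pi_z^g=\Pi_zM_g$. The other two formulae follow from Proposition~\ref{prop:G+}.

2. By \eqref{e:conj}, $M_g^{-1}\Gamma_{xy}M_g$ is again of the form $\Gamma_f$, and conjugation
preserves the algebraic identities of a model. The maps $M_g^{\pm1}$ preserve each homogeneous
component of $\CT^\ex$. These components are finite-dimensional, and finitely many of them have degree
at most $\beta$. The quantities \eqref{e:norms}, their analogues for differences, and the pointwise
bound of a smooth model therefore grow at most by a factor depending on $g$ and $\beta$. We have an
action by Theorem~\ref{thm:group}.

3. The first claim is Lemma~\ref{lem:M}(a) and (c). Let $\PPi$ be admissible. If $g$ vanishes on all
trees $X_i\tau$, then $M_g$ commutes with multiplication by $X_i$ by \eqref{e:X}, and (A2) is
preserved. Otherwise, choose $X_i\tau\in B$ minimal for $\prec$ with $g(X_i\tau)\ne0$. Then \eqref{e:X}
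gives $\PPi M_g(X_i\tau)-x_i\PPi M_g\tau=g(X_i\tau)$, and (A2) fails. Next, \eqref{e:noise} shows that
$\PPi M_g\Xi^\fl=\xi_\fl+g(\Xi^\fl)$, and that $\PPi M_g$ satisfies (A3) if and only if
\[
\sum_{j\le\ell}\binom\ell j\,g(\Xi^\fl_{k,j})\,x^{\ell-j}=g(\Xi^\fl)\,D^kx^\ell
\]
whenever $\Xi^\fl_{k,\ell}\in B$. Setting $x=0$ gives the second condition in \eqref{e:gadm}, which in
turn implies the displayed identity. The last claim now follows from parts 1 and 2.
\end{proof}

\begin{remark}\label{rem:adjust}
In \cite[Def.~6.9 and Thm~6.16]{BHZ19}, admissibility means (A1)--(A3) and is stated to be preserved by
every $g\in\CG_-^\ex$. Part 3 shows that \eqref{e:gadm} cannot be dispensed with. For example, in the
structure of the KPZ equation with space variable $x_i$, the trees $X_i\Xi$ and $\Xi_{0,e_i}$ have
negative degree. If $g$ is the indicator on $\Neg_1$ of either of them, then $\PPi M_g$ sends that tree
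to $x_i\xi+1$ and $\Xi$ to $\xi$.

Condition (A4) plays no role in parts 1 and 2. For $g\in\CG_-^\adm$, it is needed to preserve
(A1)--(A3) only if $g(\Xi^\fl)\neq0$ and $B$ contains a derivative of $\Xi^\fl$, as one sees from
\eqref{e:noise}. Some normalisation is however needed for the BPHZ theorem. If one modifies an
admissible $\PPi$ so that it vanishes on all trees with a labelled node, then (A1)--(A3) still hold,
but $\PPi M_g=\PPi$ for every $g$. The identity $\E(\PPi\CR_\alpha)(0)=1$ is implicit in \cite{BHZ19},
where $\E(\PPi\,\cdot)(0)$ is viewed as a character of an algebra in which $\CR_\alpha$ is the unit.
\end{remark}

\subsection{The BPHZ character}

For $y\in\R^d$, let $t_y\in\CG_+^\ex$ be given by $t_y(X_i)=y_i$ and $t_y(\CI_k^\ft\tau)=0$, and set
$\theta_y=\Gamma_{t_y}$. By \eqref{e:cuts},
\begin{equation}\label{e:theta}
\theta_y\tau=\sum_{\fm\le\fn}\binom\fn\fm\,y^{\Sigma_\tau(\fn-\fm)}\,\tau^{\fm}\;.
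\end{equation}
Since $t_yM_g^+=t_y$, \eqref{e:conj} shows that $\theta_y$ commutes with $M_g$.

\begin{definition}
A random linear map $\PPi\colon\CT^\ex\to\CC^\infty$ is \emph{stationary} if, for every $y$, the maps
$\tau\mapsto(\PPi\tau)(\cdot+y)$ and $\PPi\theta_y$ have the same law, and if all the random variables
$(D^k\PPi\tau)(0)$ are integrable.
\end{definition}

\begin{theorem}\label{thm:BPHZ}
Let $\PPi$ be stationary and satisfy (A1), (A2) and $\E(\PPi\CR_\alpha)(0)=1$ for $\CR_\alpha\in B$.
Then there is exactly one $g\in\CG_-^\ex$ such that $\hat\PPi=\PPi M_g$ satisfies
\begin{equation}\label{e:BPHZ}
\E(\hat\PPi\tau)(y)=0\qquad\text{for all $y\in\R^d$ and all $\tau\in B$ with $|\tau|_-<0$.}
\end{equation}
If $\PPi$ is admissible, then $g\in\CG_-^\adm$. Hence $\CZ(\hat\PPi)\in\MM_\infty^\ex$ whenever
$\CZ(\PPi)$ is a smooth model with $\PPi$ admissible.
\end{theorem}

\begin{proof}
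Set $\phi(\tau)=\E(\PPi\tau)(0)$, and note that $\phi(X_i\tau)=0$ by (A2). By Lemma~\ref{lem:solve},
there is exactly one $g$ such that $\hat\phi=\phi M_g$ vanishes on $B\cap\Neg$. This proves uniqueness.
Since $\theta_y$ commutes with $M_g$, the map $\hat\PPi$ is stationary, and
\begin{equation}\label{e:mean}
\E(\hat\PPi\tau)(y)=\hat\phi(\theta_y\tau)\;.
\end{equation}
Stationarity also shows that $\E|(D^k\hat\PPi\tau)(y)|$ is locally bounded in $y$. By Fubini's theorem,
expectations therefore commute with derivatives and with convolution by $K_\ft$.

We show by induction on the number of edges that $\hat\phi(\tau)=0$ whenever $|\tau|_-<0$. Only
$\tau\notin\Neg$ needs to be considered. If $\Neg=\Neg_0$ and $\tau=X_i\sigma$, then
$\hat\phi(\tau)=\phi(X_iM_g\sigma)=0$ by \eqref{e:X}. Otherwise $\tau=\CI_k^\ft\sigma$ with
$\ft\in\Lab_+$. Since $\hat\PPi$ satisfies (A1), we obtain from \eqref{e:mean}
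\[
\hat\phi(\tau)=\int K_\ft(-y)\,D^k_y\,\hat\phi(\theta_y\sigma)\,dy\;.
\]
In the expansion \eqref{e:theta} of $\theta_y\sigma$, the derivative $D_y^k$ annihilates all terms
except those with $\Sigma_\sigma(\fn-\fm)\ge k$. These satisfy
$|\sigma^\fm|_-\le|\sigma|_--|k|_\s<|\tau|_-<0$, so $\hat\phi(\sigma^\fm)=0$ by the induction
hypothesis. As $\theta_y$ does not increase $|\cdot|_-$, \eqref{e:BPHZ} now follows from \eqref{e:mean}.

It remains to check \eqref{e:gadm}. If $X_i\tau$ were minimal with $g(X_i\tau)\ne0$, it would belong to
$\Neg$, and \eqref{e:X} would give $0=\hat\phi(X_i\tau)=g(X_i\tau)$. Finally, let $\PPi$ be admissible,
so that $\E\xi_\fl$ is constant by stationarity. Applying $\phi$ to \eqref{e:noise} gives, for
$\Xi^\fl_{k,\ell}\in B\cap\Neg$,
\[
g(\Xi^\fl_{k,\ell})=-\phi(\Xi^\fl_{k,\ell})=-k!\,\delta_{k\ell}\,\E\xi_\fl=k!\,\delta_{k\ell}\,g(\Xi^\fl)\;.
\]
If $\Xi^\fl_{k,\ell}\notin\Neg$, then $k\neq\ell$ and both sides of this condition vanish.
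\end{proof}

\appendix
\section{Comparison of definitions}\label{sec:dict}

We explain here why the objects above are those of \cite{BHZ19}. None of this is used in the proofs.

\medskip\noindent\emph{Trees.}
A node with label $\CR_\alpha$ is a node of colour $1$ with extended decoration $\alpha$. The trees
spanning $\CH$ and $\CP$ are the canonical bases of $\CH_\circ$ and $\hat\CH_2$, with
$\hat{\mathcal J}_k^\ft$ written as $\CI_k^\ft$. Formula \eqref{e:cuts} is the coproduct $\Delta_2$ of
\cite[Def.~3.3]{BHZ19} after contraction of the coloured part. Our conforming trees are called
strongly conforming there.

\medskip\noindent\emph{Renormalisation maps.}
The coaction $\Delta^-_\ex$ sums over the subforests which contain all nodes of colour $1$. Among
components without edges, the quotient in \cite[Def.~5.29]{BHZ19} retains only the nodes of colour $1$
with vanishing decoration, and it identifies these with the unit. The subforest is therefore
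determined by the set $C$ of the edges it does not contain. The extended decoration of a contracted
component adds up to $w(A_*)$. Hence $(g\otimes\id)\Delta^-_\ex$ is \eqref{e:forest}. On $\CT^\ex_+$ the
root is never extracted, which gives $M_g^+$.

\medskip\noindent\emph{The basis.}
The set $B_\circ$ of \cite[Def.~5.26]{BHZ19} consists of the trees which conform once their labels are
erased, and whose labels arise from contracting conforming trees in $\Neg_0$. Take $\Neg=\Neg_0$. Undoing
these contractions shows that $B_\circ\subset B$. Completeness of the rule \cite[Def.~5.20]{BHZ19} is
the requirement that such contractions conform again, so $B=B_\circ$ for complete rules. On the other
hand, the generators retained in \cite[Def.~5.29]{BHZ19} are those of $\Neg_1$, and such trees are
extracted in the example of \cite[Sec.~6.4.1]{BHZ19}. For $\Neg=\Neg_1$, our $B$ is the closure of
$B_\circ$ under this larger coaction. Our results hold for both choices.

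\medskip\noindent\emph{The structure group.}
The algebra $\CT_+^\ex$ of \cite{BHZ19} uses only those generators $\CI_k^\ft\tau$ for which the root of
$\tau$ conforms to $R(\ft)$. This subalgebra is stable under $\Delta^+$ and $M_g^+$, by the proof of
Proposition~\ref{prop:B}, so all our identities restrict to it. Its characters extend to our
$\CT_+^\ex$ and give the same operators $\Gamma_f$.

\medskip\noindent\emph{Twisted antipodes.}
In \cite[Def.~6.8]{BHZ19}, $f_z=g_z^+(\PPi)\tilde\CA_+^\ex$. Applying the character $g_z^+(\PPi)$ to the
recursion which defines $\tilde\CA_+^\ex$ in \cite[Prop.~6.3]{BHZ19} gives \eqref{e:fz}. Likewise,
applying $g^-(\PPi)$ to the recursion for $\tilde\CA_-^\ex$ in \cite[Prop.~6.6]{BHZ19} gives the
recursion of Lemma~\ref{lem:solve}. The character of Theorem~\ref{thm:BPHZ} is thus
$g^-(\PPi)\tilde\CA_-^\ex$.

\section{Symbolic index}

\begin{center}
\begin{tabular}{lll}
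\toprule
Symbol & Meaning & Section\\
\midrule
$\CH$, $\CP$, $\CA$ & Spans of all trees, of trees with unlabelled root, of labels & 2.1\\
$w$, $|\cdot|_\pm$, $\prec$ & Weight, degrees and order on trees & 2.1\\
$\Delta$, $\eta$ & Recentring coproduct and its $\CA$-valued counit & 2.2\\
$M^+$ & Multiplicative map applying $M$ to the branches at the root & 3.1\\
$\Neg$, $\CG$, $M_g$ & Trees to be renormalised, their counterterms, renormalisation maps & 3.2\\
$B$, $\CT^\ex$ & Trees generated by the rule, and their span & 4.1\\
$\CG_-^\ex$, $\CG_+^\ex$ & Renormalisation group and structure group & 4.1, 4.2\\
$\CZ(\PPi)$ & Recentring of the map $\PPi$ & 5.1\\
$\CG_-^\adm$ & Subgroup preserving admissibility & 5.2\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
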